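\documentclass{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}{Definition}

\begin{document}

\title{Sharp bi-Lipschitz thresholds for reconstructing signals from a union of linear subspaces}
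\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the reconstruction from linear samples of a signal that lies near an arbitrary union of subspaces of a Hilbert space. Blumensath proved that iterative projection succeeds when the bi-Lipschitz constants of the sampling operator satisfy $\beta<1.5\alpha$. This was later weakened to $\beta<2\alpha$.

We show that a relaxed form of the iteration converges linearly as soon as $\beta<r\alpha_r$ for \emph{some} integer $r\geq2$, where $\alpha_r$ is the lower constant on sums of $r$ of the subspaces. The ratio of the constants can therefore be arbitrarily large, although each step still uses a single projection onto the original union. The factor by which noise is amplified can be brought arbitrarily close to $\sqrt{(r-1)/(r\alpha_r-\beta)}$, which improves the earlier bounds already for $r=2$. For every $r$, the threshold and this factor are both optimal: no algorithm that accesses the union through projections can improve either of them, in the worst case, without exponentially many projections.
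\end{abstract}

\section{Introduction}
\label{section:intro}

The simplest instance of our problem is compressed sensing. A vector $\bx\in\R^N$ with at most $K$ non-zero entries is to be estimated from $M<N$ noisy samples $\by=\bPhi\bx+\be$. The quality of $\bPhi$ is usually measured by the restricted isometry constant $\delta_K$, the least number for which
\begin{equation}
\big|\,\|\bPhi\bh\|^2-\|\bh\|^2\big|\leq\delta_K\|\bh\|^2
\end{equation}
whenever $\bh$ is $K$-sparse. Iterative Hard Thresholding \cite{BD09} alternates a gradient step with a projection onto the $K$-sparse vectors. It succeeds if, for example, $\delta_{2K}<1/3$ \cite{GK09} or $\delta_{3K}<1/2$ \cite{Fou12}.

The $K$-sparse vectors form a union of subspaces (UoS), as do structured sparse vectors, low rank matrices and multi-band signals. Blumensath \cite{Blu09} gave one recovery theorem for all such models. If $\bPhi$ multiplies squared distances within the model by factors between $\alpha$ and $\beta$, and if $\beta<1.5\alpha$, then iterative projection reaches the noise level in a number of steps logarithmic in the signal to noise ratio. At the best step size, his proof bounds the noise amplification by $2/\sqrt{3\alpha-2\beta}$.

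We know of three improvements that hold for arbitrary unions. Golbabaee and Davies \cite{GD18} weakened the condition to $\beta<2\alpha$. The argument behind $\delta_{3K}<1/2$ does not depend on sparsity (compare \cite{ORS18}), and gives $\beta<3\alpha$ if both constants are valid on sums of three subspaces. Traonmilin, Aujol and Guennec \cite{TAG24} assume instead that $\|\bh-\bPhi^*\bPhi\bh\|\leq\eta\|\bh\|$ for differences $\bh$ of model elements, and for a general model their theorem applies when $\eta<1/2$. Sums of several subspaces also appear in the analysis of other UoS algorithms \cite{HIS16}, \cite{TG17}.

Each of these three conditions forces $\bPhi$ to be well conditioned on the model. For sparse vectors and low rank matrices this is known to be unnecessary, because a large condition number can be offset by an assumption of higher order. This has been shown for convex relaxation \cite{CZ14}, for thresholding at an enlarged sparsity or rank \cite{JTK14}, \cite{LB20}, and for adaptive regularisation \cite{AS22}. A conditional hardness result for the related trade-off in sparse least squares is given in \cite{LMW26}. The positive results rely on coordinates or singular values, and it is pointed out in \cite{AS22} that the analysis does not carry over automatically to general models.

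Our contribution is to determine this trade-off exactly for arbitrary unions. Let $\alpha_r$ be the lower constant of $\bPhi$ on sums of $r$ subspaces, and let $\beta$ remain the upper constant on sums of two.
\begin{itemize}
\item If $\beta<r\alpha_r$ for some $r\geq2$, a relaxed iterative projection algorithm converges linearly, with noise amplification as close as desired to $\sqrt{(r-1)/(r\alpha_r-\beta)}$ (Theorem \ref{thm:main}). The cases $r=2$ and $r=3$ contain the first two conditions above.
\item For every $r$, neither the threshold nor the constant can be improved by any method that uses subexponentially many projections (Theorem \ref{thm:lower}). In particular, beyond $\beta=2\alpha$ the hypothesis of \cite{Blu09} has to be supplemented.
\item Under the hypothesis of \cite{TAG24}, the same algorithm raises the threshold from $\eta<1/2$ to $\eta<1/\sqrt2$, which is again optimal (Corollary \ref{cor:secant}).
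\end{itemize}
Optimality refers throughout to the worst case over unions. Particular models can admit better thresholds, as the sparse and low rank models do \cite{CZ14}.

\subsection{The signal and sampling model}

Let $\cH$ and $\cL$ be Hilbert spaces, let $\bPhi:\cH\rightarrow\cL$ be a bounded linear operator and let $\A=\bigcup_i\A_i$ be a union of subspaces of $\cH$. Neither the number nor the dimension of the subspaces is restricted. We observe
\begin{equation}
\by=\bPhi\bx+\be,
\end{equation}
with $\bx\in\cH$ and $\be\in\cL$ arbitrary. In complex spaces, $\langle\cdot,\cdot\rangle$ stands for the real part of the inner product.

\subsection{The bi-Lipschitz condition of order $r$}

Write $\A^{(r)}=\{\ba_1+\dots+\ba_r:\ba_j\in\A\}$.

\begin{mydef}
\label{def:order}
Let $r\geq2$ be an integer and let $0<\alpha\leq\beta$. The operator $\bPhi$ is bi-Lipschitz of order $r$ on $\A$, with constants $\alpha$ and $\beta$, if
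\begin{equation}
\|\bPhi\bh\|^2\geq\alpha\|\bh\|^2\ \text{ on }\A^{(r)}
\qquad\text{and}\qquad
\|\bPhi\bh\|^2\leq\beta\|\bh\|^2\ \text{ on }\A^{(2)}.
\end{equation}
\end{mydef}

Order two is the condition of \cite{Blu09}. From now on $r$ is fixed and we write $\alpha$ for $\alpha_r$. Two derived quantities occur throughout:
\begin{equation}
\label{eq:gamma}
\gamma=\frac{\beta-\alpha}{r-1},\qquad \sigma=\alpha-\gamma=\frac{r\alpha-\beta}{r-1}.
\end{equation}
Thus $\beta<r\alpha$ is the same as $\sigma>0$.

\subsection{Projections and projection methods}

For $\bz\in\cH$, let $p_\A(\bz)$ be the set of points of $\A$ nearest to $\bz$. We assume that $\A$ is \emph{proximal}, which means that this set is never empty, and we let $P_\A(\bz)$ be any one of its elements. As in \cite{Blu09}, put
\begin{equation}
\bx_\A=P_\A(\bx),\qquad \be_\A=\by-\bPhi\bx_\A=\bPhi(\bx-\bx_\A)+\be.
\end{equation}

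\begin{mydef}
A projection method with $T$ queries is a measurable, possibly randomised, procedure of the following form. It is given $\bPhi$ and $\by$. It chooses at most $T$ points $\bz\in\cH$, one after another, and is told $p_\A(\bz)$ after each choice. It then returns an estimate $\hat\bx\in\cH$.
\end{mydef}

Such a method may depend on $r$, $\alpha$, $\beta$ and the noise level, and it may perform unlimited computation. Only its access to $\A$ is restricted.

\section{The optimal error}
\label{section:lower}

A minimiser of $\|\by-\bPhi\ba\|$ over $\ba\in\A$, if there is one, lies within $2\|\be_\A\|/\sqrt\alpha$ of $\bx_\A$ whatever the value of $\beta$ \cite{Blu09}. This benchmark takes no account of the cost of finding the minimiser. For projection methods, the relevant quantity is $\sigma$ rather than $\alpha$, as the following worst case bound shows.

\begin{thm}
\label{thm:lower}
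Fix $r\geq2$, $0<\alpha<\beta$, $\xi\in(0,1)$ and a number $s\in[0,\alpha]$ with $s>\sigma$. There are $c,R>0$ such that the following holds for all sufficiently large $m$. For every projection method on $\cH=\cL=\R^{2m+1}$ with at most $\exp(cm)$ queries, there are a finite union of lines $\A$, a signal $\bx\in\A$, an operator $\bPhi$ and an observation $\by=\bPhi\bx+\be$ such that
\begin{enumerate}
\item $\bPhi$ is bi-Lipschitz of order $r$ on $\A$ with constants $\alpha$ and $\beta$;
\item $\|\bx\|=R$ and $\|\be\|^2=s$;
\item $\|\bx-\hat\bx\|\geq1-\xi$ with probability at least $1-\exp(-cm)$.
\end{enumerate}
\end{thm}

The signal to noise ratio here does not depend on $m$. The theorem therefore has the following consequences for every method that uses subexponentially many queries.
\begin{itemize}
\item If $\beta<r\alpha$, a guarantee $\|\bx-\hat\bx\|\leq C\|\be\|$ requires $C\geq1/\sqrt\sigma$. To see this, let $s\downarrow\sigma$ and $\xi\downarrow0$.
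\item If $\beta=r\alpha$, no finite $C$ is possible.
\item If $\beta>r\alpha$, we may take $s=0$, so that recovery fails even without noise.
\end{itemize}

Hiding a random direction from an oracle is a classical device in complexity theory \cite{NY83}. Here we hide the line containing $\bx$ among many other lines. Any $r$ of these must be well separated, and yet together they must attract almost every query. They are supplied by the next lemma.

\begin{lem}
\label{lem:decoy}
Let $0<\eps<1/2$. For all sufficiently large $m$ there are unit vectors $\bu_1,\bv_1,\dots,\bu_J,\bv_J\in\R^m$ such that
\begin{enumerate}
\item[(a)] $|\langle\bu_i,\bu_j\rangle|\leq\eps$ for $i\neq j$;
\item[(b)] for all $\bz_1,\bz_2\in\R^m$ there is an $i$ with $\langle\bz_1,\bu_i\rangle\geq\frac\eps8\|\bz_1\|$ and $\langle\bz_2,\bv_i\rangle\geq\frac\eps8\|\bz_2\|$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\bu$ is uniform on the unit sphere, $\bz$ is a unit vector and $0<t<1$, then
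\begin{equation}
\label{eq:cap}
\frac{(1-t^2)^{m/2}}{2m}\leq\Pr\big(\langle\bz,\bu\rangle\geq t\big)\leq\exp(-mt^2/2).
\end{equation}
The upper bound is \cite[Lemma 2.2]{Ball97}. For the lower bound, let $\omega_m$ be the volume of the unit ball in $\R^m$. The cap projects onto an $(m-1)$-dimensional ball of radius $\sqrt{1-t^2}$, so its area is at least $\omega_{m-1}(1-t^2)^{m/2}$. The whole sphere has area $m\omega_m\leq2m\omega_{m-1}$.

Take $J=\lfloor\exp(m\eps^2/5)\rfloor$ and draw all $2J$ vectors independently and uniformly. By (\ref{eq:cap}), property (a) fails with probability at most $J^2\exp(-m\eps^2/2)$, which tends to zero.

Next fix an $\eps/8$-net of the sphere with at most $(24/\eps)^m$ points. Property (b) holds provided that, for each pair $\bz_1,\bz_2$ of net points, some $i$ satisfies $\langle\bz_1,\bu_i\rangle\geq\eps/4$ and $\langle\bz_2,\bv_i\rangle\geq\eps/4$. For a given pair and a given $i$, this has probability at least $(1-\eps^2/16)^m/(4m^2)\geq\exp(-m\eps^2/8)/(4m^2)$. Hence (b) fails with probability at most
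\[
(24/\eps)^{2m}\exp\left(-\frac{J\exp(-m\eps^2/8)}{4m^2}\right),
\]
which also tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $0<\eps<1/r$ put
\[
k_\eps=\eps^2+\frac{(\sqrt{r-1}+\eps\sqrt r)^2}{(1-\eps)^2(1-r\eps)}.
\]
Then $k_\eps\rightarrow r-1$ as $\eps\rightarrow0$. The assumption $s>\sigma$ says that $(\alpha-s)(r-1)<\beta-\alpha$. We can therefore fix $\eps<\min(\xi,1/r)$ with
\begin{equation}
\label{eq:epschoice}
(\alpha-s)k_\eps\leq\beta-\alpha.
\end{equation}

Write vectors as $\bz=(z_0,\bz_1,\bz_2)\in\R\times\R^m\times\R^m$. With the vectors of Lemma \ref{lem:decoy}, and a unit vector $\bw\in\R^m$ to be chosen later, define
\[
\bg_i=\big(1/\eps,\ (1-\eps)\bu_i,\ \eps\bv_i\big),\qquad \bx=\big(1/\eps,\ \mathbf 0,\ \bw\big).
\]
Let $\mathcal B$ be the union of the lines $\R\bg_i$ and let $\A=\mathcal B\cup\R\bx$. Finally, set
\[
\bPhi\bz=\big(\sqrt\beta\,z_0,\ \sqrt\beta\,\bz_1,\ \sqrt s\,\bz_2\big),\qquad \by=\big(\sqrt\beta/\eps,\ \mathbf 0,\ \mathbf 0\big).
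\]
None of $\mathcal B$, $\bPhi$ and $\by$ depends on $\bw$. The second claim of the theorem holds with $R=\sqrt{1+\eps^{-2}}$.

\emph{The embedding.} Every $\bh\in\A^{(r)}$ can be written as $\bh=b_0\bx+\sum_{i\in I}b_i\bg_i$, where $|I|\leq r$, and where $|I|\leq r-1$ if $b_0\neq0$. Let $S=(\sum_{i\in I}b_i^2)^{1/2}$. Property (a) gives
\[
\|\bh_1\|^2\geq(1-\eps)^2(1-r\eps)S^2.
\]
Since $\eps h_0=b_0+\sum_{i\in I}b_i$, we have $|b_0|\leq\eps|h_0|+\sqrt{r-1}\,S$, and so
\[
\|\bh_2\|\leq|b_0|+\eps\sum_{i\in I}|b_i|\leq\eps|h_0|+(\sqrt{r-1}+\eps\sqrt r)S.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:cone}
\|\bh_2\|^2\leq k_\eps\big(h_0^2+\|\bh_1\|^2\big).
\end{equation}
Together with (\ref{eq:epschoice}), this shows that
\[
\|\bPhi\bh\|^2-\alpha\|\bh\|^2=(\beta-\alpha)\big(h_0^2+\|\bh_1\|^2\big)-(\alpha-s)\|\bh_2\|^2\geq0.
\]
The upper bound with constant $\beta$ holds on all of $\cH$. This proves the first claim.

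\emph{Queries that reveal nothing.} Call $\bz$ \emph{blind} if $|\langle\bz_2,\bw\rangle|\leq\frac{\eps^2}{8}\|\bz_2\|$. We show that $p_\A(\bz)=p_{\mathcal B}(\bz)$ for blind $\bz$. This is clear for $\bz=\mathbf 0$. Otherwise, replacing $\bz$ by $-\bz$ if necessary, assume that $z_0\geq0$. By property (b), some $i$ satisfies
\[
\langle\bz,\bg_i\rangle\geq\frac{z_0}{\eps}+\frac{\eps(1-\eps)}8\|\bz_1\|+\frac{\eps^2}{8}\|\bz_2\|.
\]
The right hand side is positive and is at least $|\langle\bz,\bx\rangle|$. Moreover $\|\bg_i\|<\|\bx\|$, because $(1-\eps)^2+\eps^2<1$. Hence $\langle\bz,\bg_i\rangle/\|\bg_i\|>|\langle\bz,\bx\rangle|/\|\bx\|$. The line $\R\bg_i$ is thus strictly closer to $\bz$ than the line $\R\bx$, as required.

\emph{The choice of $\bw$.} Run the method on $\bPhi$ and $\by$, and answer its queries with $p_{\mathcal B}$. This produces at most $\exp(cm)$ queries and one output, none of which depends on $\bw$. Draw $\bw$ uniformly from the sphere, independently of this run, and put $c=\eps^4/384$. By (\ref{eq:cap}), the probability that one of these vectors is not blind is at most
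\[
2\big(\exp(cm)+1\big)\exp(-3cm)\leq\exp(-cm)
\]
for large $m$. By Fubini's theorem, there is a fixed $\bw$ for which the same bound holds over the randomness of the method alone.

Suppose that all these vectors are blind. By induction on the queries, the method then behaves identically when it is answered with $p_\A$. Its output $\hat\bx$ is therefore blind, and
\[
\|\bx-\hat\bx\|^2\geq\|\bw-\hat\bx_2\|^2\geq1-\frac{\eps^2}{4}\|\hat\bx_2\|+\|\hat\bx_2\|^2\geq1-\frac{\eps^4}{64}\geq(1-\xi)^2.\qedhere
\]
\end{proof}

\section{The Relaxed Iterative Projection Algorithm}
\label{section:RIPA}

We now show that the limits of Section \ref{section:lower} are attained. Given a step size $\mu>0$ and a relaxation parameter $\tau\in(0,1]$, start from $\bx^0=\mathbf 0$ and iterate
\begin{equation}
\label{eq:alg}
\bx^{n+1}=(1-\tau)\bx^n+\tau P_\A\big(\bx^n+\mu\bPhi^*(\by-\bPhi\bx^n)\big).
\end{equation}
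The algorithm of \cite{Blu09} has $\tau=1$ and $\mu\leq1/\beta$. We take a long step, $\mu>1/\alpha$, and then move only a short way towards the projected point. The iterates in general leave $\A$, and even $\A^{(r)}$.

The form of the update is not new. It is a Krasnoselskii--Mann relaxation, which was applied to learned projections in \cite{Gup18}. Long steps were paired with short moves in the Frank--Wolfe variant of \cite{AHHL17}, for strongly convex problems over a trace norm ball. What is new is the following guarantee, our main result.

\begin{thm}
\label{thm:main}
Let $\A$ be a proximal union of subspaces and let $\by=\bPhi\bx+\be$, with $\bx$ and $\be$ arbitrary. Suppose that, for some $r\geq2$, $\bPhi$ is bi-Lipschitz of order $r$ on $\A$ with
\begin{equation}
\beta<r\alpha.
\end{equation}
Let $\gamma$ and $\sigma$ be as in (\ref{eq:gamma}) and let $\theta=\sigma/\alpha$. Choose $\mu$ and $\delta$ with $\gamma\leq1/\mu<\alpha$ and $0<\delta\leq1/2$, and put
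\begin{equation}
\tau=\frac{\delta\theta}{2\mu\beta},\qquad \Lambda=\frac{4\mu\beta}{\delta\theta^2}.
\end{equation}
Then, for every $n\geq0$, the iterates (\ref{eq:alg}) satisfy
\begin{equation}
\label{eq:last}
\|\bx-\bx^n\|\leq\frac{2}{\sqrt\alpha}\exp\Big(-\frac{n}{2\Lambda}\Big)\|\by\|+\frac{3}{\sqrt\sigma}\|\be_\A\|+\|\bx-\bx_\A\|.
\end{equation}
If moreover $\be_\A\neq\mathbf 0$ and
\begin{equation}
\label{eq:nstar}
n\geq\Lambda\max\left\{2\ln\frac{\|\by\|}{\|\be_\A\|},\ \frac{3}{2\delta}\right\},
\end{equation}
then the average $\bar\bx^n=\frac1n\sum_{k=n}^{2n-1}\bx^k$ satisfies
\begin{equation}
\label{eq:avg}
\|\bx-\bar\bx^n\|\leq\frac{1+2\delta}{\sqrt{\alpha-1/\mu}}\,\|\be_\A\|+\|\bx-\bx_\A\|.
\end{equation}
\end{thm}

When $\beta>\alpha$ we can take $\mu=1/\gamma$. The constant in (\ref{eq:avg}) then equals
\[
\frac{1+2\delta}{\sqrt\sigma}=(1+2\delta)\sqrt{\frac{r-1}{r\alpha-\beta}},
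\]
which matches Theorem \ref{thm:lower} as $\delta\rightarrow0$.

For $r=2$ nothing is assumed beyond the embedding property of \cite{Blu09}, and the limiting constant is $1/\sqrt{2\alpha-\beta}$. The constants obtained in \cite{Blu09} and in \cite[Theorem 1]{GD18}, at their best step sizes, are
\[
\frac{2}{\sqrt{3\alpha-2\beta}}\qquad\text{and}\qquad\frac{2\sqrt\beta}{\alpha\big(1-\sqrt{\beta/\alpha-1}\big)}.
\]
Each is at least twice as large, and the ratio is unbounded as $\beta/\alpha$ approaches $1.5$ and $2$ respectively.

To prove the theorem, we regard $\bx^n$ as the mean of a random element of $\A$ and track the squared residual plus a multiple of the variance. This potential is related to the quadratic envelopes used for sparsity and rank constraints in \cite{OCB17} and \cite{CGO20}, which amount to minimising the variance for a given mean. The first lemma extends the bi-Lipschitz inequalities to means, at a cost proportional to the variance. Its proof uses Maurey's sampling argument \cite{Pis81}.

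\begin{lem}
\label{lem:mean}
Let $\bPhi$ be bi-Lipschitz of order $r$ on $\A$. Let $\bZ$ be a random element of $\A$ that takes finitely many values, with mean $\bz$ and variance $V=\E\|\bZ-\bz\|^2$. Then, for every $\bb\in\A$,
\begin{equation}
\label{eq:mean}
\alpha\|\bb-\bz\|^2-\gamma V\leq\|\bPhi(\bb-\bz)\|^2\leq\beta\big(\|\bb-\bz\|^2+V\big).
\end{equation}
\end{lem}

\begin{proof}
Since $\bb-\bZ\in\A^{(2)}$, Jensen's inequality gives
\[
\|\bPhi(\bb-\bz)\|^2\leq\E\|\bPhi(\bb-\bZ)\|^2\leq\beta\,\E\|\bb-\bZ\|^2=\beta\big(\|\bb-\bz\|^2+V\big).
\]
For the lower bound, let $\bZ'$ be an independent copy of $\bZ$. Then
\[
\E\|\bPhi(\bZ-\bz)\|^2=\tfrac12\E\|\bPhi(\bZ-\bZ')\|^2\leq\tfrac\beta2\E\|\bZ-\bZ'\|^2=\beta V.
\]
Let $\bar\bZ$ be the average of $r-1$ independent copies of $\bZ$. As $\bb-\bar\bZ\in\A^{(r)}$,
\begin{align*}
\alpha\Big(\|\bb-\bz\|^2+\frac{V}{r-1}\Big)=\alpha\,\E\|\bb-\bar\bZ\|^2
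&\leq\E\|\bPhi(\bb-\bar\bZ)\|^2\\
&\leq\|\bPhi(\bb-\bz)\|^2+\frac{\beta V}{r-1}.
\end{align*}
Rearranging gives the claim.
\end{proof}

Let $\ba^n=P_\A(\bx^n+\mu\bPhi^*(\by-\bPhi\bx^n))$ be the point computed in (\ref{eq:alg}). We attach to the iterates probability distributions $\pi_n$ on $\A$, which are used only in the analysis. Let $\pi_0$ be the point mass at $\bx^0$, and let $\pi_{n+1}$ be $(1-\tau)\pi_n$ plus a mass $\tau$ at $\ba^n$. Then $\pi_n$ has finite support and mean $\bx^n$. Denote its variance by $V_n$. With $\lambda=1/\mu$, write
\[
\bq^n=\by-\bPhi\bx^n,\qquad \bh^n=\bx_\A-\bx^n,\qquad \bd^n=\ba^n-\bx^n,
\]
and define
\begin{align}
F_n&=\|\bq^n\|^2+(\lambda-\tau\beta)V_n,\\
W_n&=\|\bq^n\|^2+\|\bPhi\bh^n\|^2-\lambda\|\bh^n\|^2+\lambda V_n.
\end{align}
Under the assumptions of the theorem, $0<\theta\leq1$ and $\tau\beta=\delta\theta\lambda/2\leq\lambda/4$. In particular $\tau\leq1/4$ and $F_n\geq0$.

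\begin{lem}
\label{lem:descent}
Under the assumptions of Theorem \ref{thm:main}, for every $n\geq0$,
\begin{align}
W_n&\geq\|\bq^n\|^2+\theta\lambda V_n\geq\theta F_n,\label{eq:W1}\\
W_n&\geq(\alpha-\lambda)\|\bh^n\|^2,\label{eq:W2}\\
F_{n+1}&\leq F_n-\tau(1-\delta)W_n+\tau\|\be_\A\|^2.\label{eq:descent}
\end{align}
\end{lem}

\begin{proof}
We drop the index $n$ where no confusion can arise. Lemma \ref{lem:mean}, applied to $\pi_n$ and $\bb=\bx_\A$, gives
\begin{equation}
\label{eq:hbound}
\alpha\|\bh\|^2\leq\|\bPhi\bh\|^2+\gamma V.
\end{equation}
Since $\gamma\leq\lambda$, this implies (\ref{eq:W2}). Multiplying (\ref{eq:hbound}) by $\lambda/\alpha<1$ and using $\gamma/\alpha=1-\theta$, we also obtain $\lambda\|\bh\|^2\leq\|\bPhi\bh\|^2+(1-\theta)\lambda V$. This implies (\ref{eq:W1}).

For (\ref{eq:descent}), we bound the two parts of $F_{n+1}$ separately. The variance of $\pi_{n+1}$ is at most its second moment about $\bx^n$, so
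\[
V_{n+1}\leq(1-\tau)V+\tau\|\bd\|^2.
\]
Next, $\bq^{n+1}=\bq-\tau\bPhi\bd$, so Lemma \ref{lem:mean} with $\bb=\ba^n$ gives
\[
\|\bq^{n+1}\|^2\leq\|\bq\|^2-2\tau\langle\bq,\bPhi\bd\rangle+\tau^2\beta\big(\|\bd\|^2+V\big).
\]
Adding $\lambda-\tau\beta$ times the first inequality to the second yields
\begin{equation}
\label{eq:step}
F_{n+1}-F_n\leq\tau\Big(\lambda\|\bd\|^2-2\langle\bq,\bPhi\bd\rangle-\lambda V+2\tau\beta V\Big).
\end{equation}

Because $\ba^n$ is a nearest point of $\A$ to $\bx^n+\mu\bPhi^*\bq$, and $\bx_\A\in\A$, we have $\|\bd-\mu\bPhi^*\bq\|^2\leq\|\bh-\mu\bPhi^*\bq\|^2$. We expand both sides, multiply by $\lambda$ and use $\be_\A=\bq-\bPhi\bh$ to get
\begin{align*}
\lambda\|\bd\|^2-2\langle\bq,\bPhi\bd\rangle&\leq\lambda\|\bh\|^2-2\langle\bq,\bPhi\bh\rangle\\
&=\lambda\|\bh\|^2+\|\be_\A\|^2-\|\bq\|^2-\|\bPhi\bh\|^2\\
&=\|\be_\A\|^2-W+\lambda V.
\end{align*}
Finally, $2\tau\beta V=\delta\theta\lambda V\leq\delta W$ by (\ref{eq:W1}). Substituting these two bounds into (\ref{eq:step}) proves (\ref{eq:descent}).
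\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $1/\Lambda=\tau\theta/2$. By (\ref{eq:W1}), (\ref{eq:descent}) and $\delta\leq1/2$,
\[
F_{n+1}\leq(1-1/\Lambda)F_n+\tau\|\be_\A\|^2.
\]
As $F_0=\|\by\|^2$, it follows that
\begin{equation}
\label{eq:Fn}
F_n\leq\exp(-n/\Lambda)\|\by\|^2+\frac2\theta\|\be_\A\|^2.
\end{equation}
We have $\gamma\leq\lambda\leq\frac43(\lambda-\tau\beta)$ and $\|\bq^n\|^2\leq F_n$. Hence (\ref{eq:hbound}) gives
\[
\alpha\|\bh^n\|^2\leq\big(\|\bq^n\|+\|\be_\A\|\big)^2+\gamma V_n\leq\Big(\sqrt{4F_n/3}+\|\be_\A\|\Big)^2.
\]
Inserting (\ref{eq:Fn}), and using $1+\sqrt{8/(3\theta)}\leq3/\sqrt\theta$, we find that
\[
\sqrt\alpha\,\|\bh^n\|\leq2\exp\Big(-\frac n{2\Lambda}\Big)\|\by\|+\frac3{\sqrt\theta}\|\be_\A\|.
\]
Since $\alpha\theta=\sigma$, the triangle inequality now gives (\ref{eq:last}).

Suppose next that $n$ satisfies (\ref{eq:nstar}). Then $F_n\leq3\|\be_\A\|^2/\theta$ by (\ref{eq:Fn}), and $\tau n\geq3/(\theta\delta)$. We sum (\ref{eq:descent}) over the indices $n,\dots,2n-1$ and use $F_{2n}\geq0$ to obtain
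\[
\frac{1-\delta}{n}\sum_{k=n}^{2n-1}W_k\leq\|\be_\A\|^2+\frac{F_n}{\tau n}\leq(1+\delta)\|\be_\A\|^2.
\]
By convexity of the squared norm and (\ref{eq:W2}),
\[
(\alpha-\lambda)\|\bx_\A-\bar\bx^n\|^2\leq\frac1n\sum_{k=n}^{2n-1}W_k\leq\frac{1+\delta}{1-\delta}\|\be_\A\|^2\leq(1+2\delta)^2\|\be_\A\|^2.
\]
The last step holds because $(1+2\delta)^2(1-\delta)=1+3\delta-4\delta^3\geq1+\delta$. The triangle inequality gives (\ref{eq:avg}).
\end{proof}

The proof uses Definition \ref{def:order} only through (\ref{eq:mean}). It is therefore valid for any numbers $0\leq\gamma<\alpha\leq\beta$ for which (\ref{eq:mean}) holds, with $\sigma=\alpha-\gamma$. This lets us treat the hypothesis of \cite{TAG24} as well.

\begin{cor}
\label{cor:secant}
Let $\A$ be a proximal union of subspaces and suppose that
\begin{equation}
\label{eq:secant}
\|\bh-\bPhi^*\bPhi\bh\|\leq\eta\|\bh\|\quad\text{for all }\bh\in\A^{(2)}.
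\end{equation}
If $\eta<1/\sqrt2$, the conclusions of Theorem \ref{thm:main} hold with
\[
\alpha=1-\frac{3\eta}{\sqrt8},\qquad\beta=1+\eta,\qquad\gamma=\frac{\eta}{\sqrt8},\qquad\sigma=1-\sqrt2\,\eta.
\]
Conversely, for any $\eta>0$ and any $s\in[0,1)$ with $s>1-\sqrt2\,\eta$, Theorem \ref{thm:lower} holds with (\ref{eq:secant}) in place of its first claim.
\end{cor}

\begin{proof}
By (\ref{eq:secant}), $\|\bPhi\bh\|^2\leq(1+\eta)\|\bh\|^2$ on $\A^{(2)}$, which gives the upper bound in (\ref{eq:mean}) as before. For $\bh=\bb-\bz$, Jensen's inequality gives $\|\bh-\bPhi^*\bPhi\bh\|^2\leq\eta^2(\|\bh\|^2+V)$. Hence
\[
\|\bh\|^2-\|\bPhi\bh\|^2\leq\eta\|\bh\|\sqrt{\|\bh\|^2+V}\leq\frac{\eta}{\sqrt8}\big(2\|\bh\|^2+(\|\bh\|^2+V)\big),
\]
which is the lower bound in (\ref{eq:mean}).

For the converse, use the construction of Theorem \ref{thm:lower} with $r=2$ and $\beta=1$. By (\ref{eq:cone}), every $\bh\in\A^{(2)}$ satisfies
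\[
\|\bh-\bPhi^*\bPhi\bh\|=(1-s)\|\bh_2\|\leq(1-s)\sqrt{\frac{k_\eps}{1+k_\eps}}\,\|\bh\|.
\]
As $\eps\rightarrow0$, the factor tends to $(1-s)/\sqrt2<\eta$. So (\ref{eq:secant}) holds for small $\eps$, and the rest of that proof is unchanged.
\end{proof}

A different averaged scheme was analysed under (\ref{eq:secant}) in \cite{TA26}. There, averaging led to a more restrictive condition than that of the plain iteration.

\subsection{Remarks on the estimate and the assumptions}

If an estimate in $\A$ is required, one further projection provides it. Since $\|\bx_\A-P_\A(\bz)\|\leq2\|\bx_\A-\bz\|$, this at most doubles the terms in (\ref{eq:last}) and (\ref{eq:avg}) other than $\|\bx-\bx_\A\|$.

Any starting point $\bx^0\in\A$ can be used, with $\|\by-\bPhi\bx^0\|$ in place of $\|\by\|$. We do not claim that our iteration count is optimal. Where the results of \cite{Blu09} or \cite{GD18} apply, they give a faster contraction, and the plain iteration can then be used to supply $\bx^0$.

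Like those results, ours extends to any proximal set $\A$. The upper bound is then needed on $\A-\A$. The lower bound is needed only on differences between $\bx_\A$ and averages of $r-1$ points of $\A$.

\section{Examples of bi-Lipschitz embeddings of order $r$}

We return to the three classes of models discussed in \cite{Blu09}.

\subsection{Finite unions of finite dimensional subspaces}

A small example shows that the relaxation cannot be dropped from Theorem \ref{thm:main}. Let $\A$ be the union of the coordinate axes in $\R^3$, let $\be=\mathbf 0$ and let
\[
\bPhi^*\bPhi=\begin{pmatrix}5&2&0\\2&1&0\\0&0&10\end{pmatrix}.
\]
The extreme eigenvalues are $\alpha=3-2\sqrt2$ and $\beta=10$. Theorem \ref{thm:main} applies with $r=59$, so the relaxed iteration recovers every $\bx\in\A$.

With $\tau=1$, no fixed step size does so. If $\mu\geq1/5$ and $\bx=(0,0,1)$, each step multiplies the error by $1-10\mu\leq-1$. If $\mu<1/5$ and $\bx=(0,1,0)$, a gradient step from $(t,0,0)$ with $0\leq t\leq2/5$ leads to
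\[
\big((1-5\mu)t+2\mu,\ \mu(1-2t),\ 0\big).
\]
The first entry lies in $[2\mu,2/5]$ and the second in $(0,\mu]$. Starting from $\mathbf 0$, the iterates therefore never leave the first axis.

Large ratios $\beta/\alpha$ arise naturally when a signal is distorted before it is sampled. The distortion alone can violate the conditions $\beta<2\alpha$ and $\beta<3\alpha$, and further random samples do not remove it. Our condition is met with a number of samples linear in the distortion.

\begin{cor}
Let $\A\subset\R^N$ be a union of $L$ subspaces of dimension at most $K$. Let $\mathbf D\in\R^{N\times N}$ have all its singular values in $[1,\sqrt\kappa]$, and let $\bPsi\in\R^{M\times N}$ have independent $\mathcal N(0,1/M)$ entries. Put $r=\lceil3\kappa\rceil$ and $\bPhi=\bPsi\mathbf D$. If $t>0$ and
\begin{equation}
M\geq200\big(r(K+\ln L)+t+1\big),
\end{equation}
then, with probability at least $1-\exp(-t)$, the iteration (\ref{eq:alg}) with suitable $\mu$ and $\tau$ depending only on $\kappa$ satisfies, for all $\bx$, $\be$ and $n$,
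\begin{equation}
\|\bx-\bx^n\|\leq2.5\exp\Big(-\frac{n}{768\kappa}\Big)\|\by\|+7.5\|\be_\A\|+\|\bx-\bx_\A\|.
\end{equation}
\end{cor}

\begin{proof}
The singular values of $\bPsi$ on a fixed subspace of dimension $k\leq M$ lie within $\sqrt{k/M}+u$ of one, except with probability $2\exp(-Mu^2/2)$ \cite[Theorem II.13]{DS01}. The set $\mathbf D\A^{(r)}$ is a union of at most $L^r$ subspaces of dimension at most $rK$. Take $u=0.1$ and apply a union bound. With the stated probability, $\bPhi$ is bi-Lipschitz of order $r$ with $\alpha=0.64$ and $\beta=1.44\kappa$. Then
\[
\frac\gamma\alpha\leq\frac{2.25\kappa-1}{3\kappa-1}\leq\frac34,
\]
so $\theta\geq1/4$ and $\sigma\geq0.16$. Apply (\ref{eq:last}) with $1/\mu=3\alpha/4$ and $\delta=1/2$, for which $\Lambda\leq384\kappa$.
\end{proof}

\subsection{Infinite unions of finite dimensional subspaces}

Let $\A$ be the set of matrices of a given size with rank at most $K$. Then $\A^{(r)}$ consists of the matrices of rank at most $rK$. In terms of the restricted isometry constants for rank, Theorem \ref{thm:main} applies if
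\begin{equation}
\label{eq:rip}
\delta_{2K}+r\,\delta_{rK}<r-1,
\end{equation}
and in particular if $\delta_{rK}<(r-1)/(r+1)$. Nuclear norm minimisation is known to tolerate larger values of $\delta_{rK}$ \cite{CZ14}. The interest of (\ref{eq:alg}) for this model is that each step requires a singular value decomposition truncated at rank $K$ only, however large $r$ is.

\subsection{Infinite unions of infinite dimensional subspaces}

Consider the multi-band model of \cite{ME09}, with the spectrum mixing operator studied in \cite{Blu09}. In the frequency domain, $\cH=L^2([0,NB))$, and $\A$ consists of the functions supported on at most $K$ intervals of length $B$. This set is proximal, because the energy captured by $K$ such intervals depends continuously on their positions, which range over a compact set.

Identify $\mathcal X\in\cH$ with the vector valued function
\[
\bx(f)=\big(\mathcal X(f+jB)\big)_{j=0}^{N-1},\qquad f\in[0,B).
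\]
Given $\bPsi\in\CC^{M\times N}$, let $\bPhi$ map it to the function $f\mapsto\bPsi\bx(f)$. Then
\[
\|\mathcal X\|^2=\int_0^B\|\bx(f)\|^2\,df,\qquad\|\bPhi\mathcal X\|^2=\int_0^B\|\bPsi\bx(f)\|^2\,df.
\]
A half-open interval of length $B$ contains at most one of the points $f+jB$. So if $\mathcal X\in\A^{(k)}$, then $\bx(f)$ is $kK$-sparse for almost every $f$. It follows that if $\bPsi$ is bi-Lipschitz of order $r$ on the $K$-sparse vectors, then $\bPhi$ is bi-Lipschitz of order $r$ on $\A$ with the same constants. Stable reconstruction by (\ref{eq:alg}) is thus guaranteed whenever $\bPsi$ satisfies (\ref{eq:rip}) for some $r$.

\section{Conclusion}

For an arbitrary union of subspaces that is accessed through projections, what a bi-Lipschitz condition of order $r$ can guarantee is decided by the single number $\sigma=(r\alpha-\beta)/(r-1)$. If $\sigma>0$, a relaxed projection iteration converges linearly at a rate independent of the dimension, and the best achievable noise amplification is $1/\sqrt\sigma$. If $\sigma\leq0$, stable reconstruction can require exponentially many projections.

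Three questions remain open here: 1) the least number of projections needed when $\sigma>0$, 2) the best constant for estimates that are required to lie in $\A$, which our results place between $1/\sqrt\sigma$ and $2/\sqrt\sigma$, and 3) the exact threshold of the relaxed iteration for particular models, such as sparse vectors.

\end{document}
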